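# Inference for high-dimensional instrumental variables regression without second-stage sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The available confidence intervals for one coefficient of a high-dimensional instrumental variables regression require far fewer than $\sqrt n$ nonzero coefficients. We show that a sparse first stage can replace this requirement, and we determine to what extent. We assume that the unknown cross-moment matrix of instruments and regressors is well conditioned and has about $k\le n^{1/4-\eta}$ relevant entries per row and column. Its inverse is not assumed sparse. We construct a one-step estimator whose instrument solves a convex program. For a dense regression parameter, the value of this program is the local minimax rate, design by design. We also find the worst-case minimax rate at every level $s$ of second-stage sparsity. When $k$ is a power of $n$, the threshold for root-$n$ inference is $k^2s\log^2p\asymp n$. With no second-stage sparsity at all, the threshold is $\log k\sim t_*\sqrt{\log n}$, where $t_*$ is an explicit function of the condition number.

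**Keywords:** High-dimensional inference, instrumental variables, de-biasing, minimax rates.

## 1. Introduction

### 1.1. Overview

Consider the linear instrumental variables (IV) model
$$y=x^\top\beta+u,\qquad \mathbb E[zu]=0,$$
in which the number $p_x$ of regressors and the number $p=p_z$ of instruments may both exceed the sample size $n$. We seek a confidence interval for one component $\beta_j$.

Gold, Lederer and Tao [15] obtain such an interval from a one-step update to a two-stage Lasso. They require $s\,s_A^2\log p=o(\sqrt n)$, where $s$ and $s_A$ are the second- and first-stage sparsities, together with a sparse precision matrix. They ask whether such growth conditions can be relaxed or reflect something fundamental.

Part of the answer is known. The IV model contains ordinary regression, where $s\log p=O(\sqrt n)$ is necessary for root-$n$ inference if the design covariance is unknown and unstructured [9]. Any improvement must therefore come from the design. In IV problems a natural structure is available: each regressor has few relevant instruments, and each instrument moves few regressors. Genetic variants acting on nearby genes are an example. In that setting the outcome may well depend on very many regressors, so that sparsity of $\beta$ is the less credible assumption.

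We express this structure through the Jacobian $M=\mathbb E[zx^\top]$. We assume that its rows and columns are $k$-sparse and that its singular values lie in $[1,\kappa]$. We prove that the minimax rate for $\beta_j$ is
$$
\frac1{\sqrt n}+\frac{k\sqrt{s_*}\,\log p}{n}\;\rho^{\log s_*/\log k},\qquad
s_*=\min\Big(s,\frac n{\log p}\Big),\quad \rho=\sqrt{\frac{\kappa-1}{\kappa+1}} .\tag{1}
$$
The value $s=\infty$ is allowed.

### 1.2. Our contributions

The first contribution is a method for inference that is valid for dense $\beta$ and needs no sparsity of an inverse matrix (Theorem 3.3). It allows heteroscedastic errors and runs in polynomial time.

The second is a design-by-design optimality theorem (Theorem 4.2). For dense $\beta$, the local minimax rate equals the value of the convex program that selects our instrument. The method attains this rate without knowing the design.

The third is the rate (1), with matching upper and lower bounds (Theorem 4.3). It shows that the $\sqrt n$ limit on $s$ can be exceeded by polynomial factors. It also shows that sparsity of $\beta$ can be dropped altogether up to a sharp threshold of the form $k=\exp(t_*\sqrt{\log n})$. The constant $t_*$ is strictly worse than what is achievable in exogenous regression (Corollary 4.4).

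Our assumptions are not uniformly weaker than those of [15]. We restrict the rows of the Jacobian as well as its columns, bound its condition number, and take $x$ to be sub-Gaussian as a vector. As usual in this area, the lower bounds need polynomially many candidate regressors.

### 1.3. Related work

Besides [15], inference with many endogenous regressors is studied by Belloni, Hansen and Newey [4], Belloni et al. [3], and Caner and Kock [10]. Their Gaussian limits require $s=o(\sqrt n)$ or more, along with sparsity of an orthogonalized instrument or of an inverse matrix. Closest to our setting are Breunig, Mammen and Simoni [8], who assume a sparse Jacobian and estimate it by thresholding. They allow ill-posedness, which we do not, but retain both kinds of sparsity assumption.

For ordinary regression, de-biasing originates in [16, 18, 19]. Javanmard and Montanari [17] pass the $\sqrt n$ limit when the design covariance is known or has a sparse inverse. Bradic, Fan and Zhu [7] allow dense coefficients when a row of the precision matrix is sparse. Bradic et al. [6] show that, without further structure, either the regression vector or the de-biasing weights must have $m$-term approximation error decaying at least as fast as $m^{-1/2}$. In our model $\beta$ is arbitrary, and the exponent for the weights can be of order $1/\log k$ (Remark B.2).

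We use several known ideas: matrix thresholding [5], cross-fitting [11], the trade-off between variance and worst-case bias and its dual modulus [2, 13], and Chebyshev bounds on the decay of sparse inverses [12]. Hiding a correlation on randomly placed coordinates is the device of [9]. Tree-like hard instances for one coordinate of a linear system appear in [1] and, with cited precursors, in the query complexity literature. What is added here is a way to hide a prescribed perturbation of many moment conditions inside a sparse Jacobian, and the sharp rates that follow from it.

### 1.4. Organization

Section 2 gives the model and the initial estimators. Section 3 develops the update and its limit theory. Section 4 contains the minimax results. Proofs are collected in the Appendix.

### 1.5. Basic notation and preliminaries

We write $\|\cdot\|$ for the Euclidean and operator norms, $|F|$ for the entrywise absolute value of $F$, and $S_t$ for componentwise soft thresholding at level $t$. The sub-Gaussian norm $\|x\|_{\psi_2}$ of a vector is the supremum of $\|g^\top x\|_{\psi_2}$ over unit vectors $g$. Throughout,
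$$\lambda=\sqrt{(\log p)/n},\qquad \operatorname{sp}(g)=\sum_i\min(1,|g_i|/\lambda)\le\|g\|_0 .$$
This is the capped-$\ell_1$ sparsity of [19]. The *degree* of a matrix is the largest value of $\operatorname{sp}$ over its rows and columns.

Constants $c,C$ depend only on the fixed quantities $K,\kappa,D,\eta$ introduced below. Asymptotic statements hold along every sequence of laws in the stated class, and hence uniformly.

## 2. Two-stage estimation

### 2.1. Model

We observe $n$ i.i.d. copies of $(y,x,z)$.

**Assumption 2.1 (Growth).** Fix $\kappa>1$, $K\ge2(\kappa+1)$, $D\ge1$ and $0<\eta<1/4$. We have $p_x\le p_z=p$, $\;n\le p\le n^D$, $\;16\le k\le n^{1/4-\eta}$ and $1\le s\le\infty$. We put $s_*=\min(s,\lambda^{-2})$.

**Definition 2.2 (Model class).** The class $\mathcal P(s,k)$ consists of the laws with $y=x^\top\beta+u$ and $\mathbb E[zu]=0$ such that:

1. $M=\mathbb E[zx^\top]$ has degree at most $k$ and singular values in $[1,\kappa]$;
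2. $\|\beta\|\le K$ and $\operatorname{sp}(\beta)\le s$;
3. $z$, $x$ and $u$ have sub-Gaussian norms at most $K$;
4. $\mathbb E[zz^\top]\succeq I/K$ and $\operatorname{Var}(u\mid x,z)\ge1/K$.

**Remark 2.3 (Linear first stage).** In the model $x=A^\top z+v$ of [15], we have $M=\Sigma_zA$. Suppose $A$ has sparse rows and columns. Then $M$ has small degree if the unknown $\Sigma_z$ is sparse or has geometrically decaying entries. This covers the circulant and Toeplitz covariances simulated in [15]. If $\Sigma_z$ is known and well conditioned, it need not be sparse: the instruments $\Sigma_z^{-1}z$ have Jacobian $A$.

### 2.2. Thresholded two-stage estimators

Split the sample into three folds of size $n/3$, and let $\mathbb E_\ell$ denote the average over fold $\ell$. Put $\tau=C_0\lambda$, where $C_0\ge K$ is a sufficiently large constant depending only on $K$.

The first-stage estimator $\hat M$ is $\mathbb E_1[zx^\top]$ with all entries of absolute value at most $2\tau$ set to zero. The second-stage estimator is
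$$\hat\beta=S_{2\tau}\big(G\,\mathbb E_2[zy]\big),\qquad G=(\hat M^\top\hat M)^{-1}\hat M^\top .$$
The inverse exists with probability approaching one. For dense $\beta$, the estimator $\hat\beta$ need not be consistent in Euclidean norm.

## 3. Main proposal

### 3.1. One-step update

Let $\hat\gamma$ be computed from the first fold and satisfy $\hat M^\top\hat\gamma=e_j$. We use $z^\top\hat\gamma$ as the instrument and set
$$\tilde\beta_j=\hat\beta_j+\mathbb E_3[\hat\psi],\qquad \hat\psi=z^\top\hat\gamma\,(y-x^\top\hat\beta).$$
The remainder of this update is governed by the norm
$$\mathcal N(\gamma)=\min_g\big\{\|g\|_1+\sqrt{s_*}\,\|\gamma-g\|\big\}.$$

**Lemma 3.1 (Decomposition).** Let $\mathbb E'$ denote expectation given the first two folds. Then
$$\tilde\beta_j-\beta_j=(\mathbb E_3-\mathbb E')[\hat\psi]+\Delta,\qquad \Delta=-\hat\gamma^\top(M-\hat M)(\hat\beta-\beta).$$
With probability approaching one,
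$$|\Delta|\le9k\tau^2\mathcal N(\hat\gamma)+18Kk^2\tau^2\|\hat\gamma\| .$$

Under Assumption 2.1, $k^2\tau^2=o(n^{-1/2})$, so only the first term of the bound matters.

### 3.2. Choosing the instrument

Define the norm $Q$ and the value $r$ by
$$Q(\gamma)=n^{-1/2}\|\gamma\|+k\lambda^2\mathcal N(\gamma),\qquad r(M)=\min\{Q(\gamma):M^\top\gamma=e_j\}.$$

**Program 3.2.** Let $\hat\gamma$ minimize $Q(\gamma)$ subject to $\hat M^\top\gamma=e_j$.

This is a second-order cone program in $(\gamma,g)$. If no bound on $s$ is available, one takes $s=\infty$.

### 3.3. Asymptotic normality

Let $\hat\omega^2$ be the sample variance of $\hat\psi$ on the third fold. Let $\gamma^\circ=M(M^\top M)^{-1}e_j$ be the minimum-norm weights.

**Theorem 3.3 (Coverage and weak limit).** Suppose Assumption 2.1 holds and the law belongs to $\mathcal P(s,k)$.

(i) We have $\tilde\beta_j-\beta_j=O_P(r(M))$. The interval
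$$\tilde\beta_j\pm\Big(\Phi^{-1}(1-\alpha/2)\,\frac{\hat\omega}{\sqrt{n/3}}+9k\tau^2\mathcal N(\hat\gamma)\Big)\tag{2}$$
has coverage at least $1-\alpha-o(1)$ and length $O_P(r(M))$.

(ii) Suppose also that $k\lambda^2\mathcal N(\gamma^\circ)=o(n^{-1/2})$. Let $\check\beta_j$ and $\check\omega^2$ be the averages of $\tilde\beta_j$ and $\hat\omega^2$ over the three cyclic rotations of the folds. Put $\psi=z^\top\gamma^\circ\,(y-x^\top S_{2\tau}(\beta))$. Then
$$\check\beta_j-\beta_j=\frac1n\sum_{i=1}^n(\psi_i-\mathbb E\psi)+o_P(n^{-1/2}),\qquad \frac{\sqrt n(\check\beta_j-\beta_j)}{\check\omega}\rightsquigarrow N(0,1).$$

**Remark 3.4 (Comparison with [15]).** Let $\Theta=(A^\top\Sigma_zA)^{-1}$ and suppose $\Sigma_z=I$. The $L_1$ bounds on $A$ and $\Theta$ assumed in [15] give $\|\gamma^\circ\|_1=O(1)$. Within our class, part (ii) then holds for every $k$ in Assumption 2.1, with no condition on $s$.

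If moreover $s\log p=o(n)$ and $\mathbb E[u^2\mid z]=\sigma^2$, then $\|S_{2\tau}(\beta)-\beta\|\to0$. Hence $\operatorname{Var}\psi=\sigma^2\Theta_{jj}+o(1)$, which is the variance obtained in [15].

## 4. Minimax rates

**Definition 4.1 (Minimax rate).** We call $a_n$ the *minimax rate* over a class if two conditions hold.

* The estimation error of $\tilde\beta_j$ and the length of (2) are $O_P(a_n)$ over the class.
* For some $c>0$ and all large $n$, every estimator errs by at least $ca_n$ with probability at least $1/4$ under some law in the class. Likewise, every interval with coverage at least $3/4$ throughout the class has length at least $ca_n$ with probability at least $1/4$ under some law in the class.

All lower bounds below hold already in the two-stage model $x=A^\top z+v$, with $z\sim N(0,I)$ and Gaussian errors independent of $z$.

### 4.1. Local rates

Put $a=(\kappa+1)/2$. Call a $q\times q'$ matrix $M_1$ with $q\ge q'\ge j$ *admissible* if its degree is at most $k/2$ and its singular values lie in $[1+1/\log n,\ \kappa-1/\log n]$.

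We embed $M_1$ among spare regressors, each with an instrument of its own. That is, $M_0$ is the $p_z\times p_x$ matrix obtained from $M_1\oplus aI_{p_x-q'}$ by appending zero rows. This presupposes $p_z-q\ge p_x-q'$. Let $\mathcal P(M_0)$ be the set of laws in $\mathcal P(\infty,k)$ with $\|M-M_0\|\le k\lambda$.

**Theorem 4.2 (Local minimax rate).** Suppose Assumption 2.1 holds with $s=\infty$. Let $M_1$ be any admissible matrix, and let $p_x\ge(q+n)^2n^{2\eta}$. Then the minimax rate over $\mathcal P(M_0)$ is $r(M_1)$.

The lower bound applies even to procedures that know $M_0$, whereas our method does not use $M_0$. In overidentified models the choice of instrument matters: $Q(\gamma^\circ)$ can exceed $r(M)$ by a power of $n$ (Remark B.2).

### 4.2. Worst-case rates

With $\rho$ as in (1), put
$$b_n=k\lambda^2\sqrt{s_*}\;\rho^{\log s_*/\log k}.$$

**Theorem 4.3 (Global minimax rate).** Suppose Assumption 2.1 holds.

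(i) Over $\mathcal P(s,k)$, we have $k\lambda^2\mathcal N(\gamma^\circ)\le Cb_n+o(n^{-1/2})$. In particular, Theorem 3.3(ii) applies whenever $\sqrt n\,b_n\to0$.

(ii) If $p_x\ge s_*^2n^{3\eta}$, the minimax rate over $\mathcal P(s,k)$ is $n^{-1/2}+b_n$. The lower bound holds for $\|\beta\|_0\le s$ and at most $k$ nonzero entries in each row and column of $A$.

**Corollary 4.4 (Thresholds).** Suppose the conditions of Theorem 4.3(ii) hold.

(a) *Sparse second stage.* Gaussian root-$n$ inference is possible if $k^2s\log^2p=o(n)$. If $k\ge n^c$ for some $c>0$ and $k^2s\log^2p/n\to\infty$, no estimator is uniformly root-$n$ consistent.

(b) *Dense second stage.* Let $s=\infty$ and $\log k/\sqrt{\log n}\to t\in[0,\infty]$. Put
$$t_*=\sqrt{\tfrac12\log\tfrac{\kappa+1}{\kappa-1}} .$$
Gaussian root-$n$ inference is possible if $t<t_*$. No estimator is uniformly root-$n$ consistent if $t>t_*$.

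(c) *Exogenous regression.* On the subclass with $z=x$, the positive part of (b) extends to all
$$t<\sqrt{\log\tfrac{\sqrt\kappa+1}{\sqrt\kappa-1}},$$
and this bound strictly exceeds $t_*$.

The classes grow with $k$, and $\eta$ is arbitrary. So for $k\ge n^{1/4}$ and $p_x$ large enough, part (a) rules out root-$n$ inference once $s\ge n^{1/2+c}$. In terms of exponents, Assumption 2.1 thus covers every degree at which the $\sqrt n$ limit can be passed.

## 5. Conclusion

When the Jacobian of an IV model is sparse, sparsity of the structural parameter can be weakened substantially or dropped. The attainable precision is determined by how far the weights that identify $\beta_j$ must spread across the instruments. The degree and the condition number bound this spread, and the bound is attained.

We have not treated growing condition numbers, nonlinear moment conditions, data-driven choices of $\tau$ and $k$, or the exact efficiency constant. The finite-sample behaviour of the method also remains to be studied.

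# Appendix: Proofs and requisite materials

Throughout, $n$ is sufficiently large. We repeatedly use the Schur test: a matrix whose rows and columns have $\ell_1$ norms at most $\varepsilon$ has operator norm at most $\varepsilon$.

## A. Materials required for Section 3

Write $F=M-\hat M$, $\;\varepsilon=3k\tau$, $\;\delta=\hat\beta-\beta$ and $\xi=G(\mathbb E_2[zy]-M\beta)$.

**Lemma A.1 (Initial estimators).** The following hold with probability approaching one.

(a) The rows and columns of $F$ have $\ell_1$ norms at most $\varepsilon$, and $\|G\|\le2$.

(b) $\|\xi\|_\infty\le\tau$.

(c) $\delta=\delta'+\delta''$, where $\|\delta'\|_\infty\le3\tau$, $\;\|\delta'\|\le\min(K,3\tau\sqrt{s_*})$ and $\|\delta''\|\le2K\varepsilon$.

*Proof.* (a) Products of sub-Gaussian variables are sub-exponential. By Bernstein's inequality and a union bound, every entry of $\mathbb E_1[zx^\top]$ is within $\tau$ of its mean, with probability approaching one.

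On this event, a retained entry has $|M_{li}|>\tau\ge\lambda$ and $|F_{li}|\le\tau$. A discarded entry has $|F_{li}|=|M_{li}|\le3\tau$. In both cases
$$|F_{li}|\le3\tau\min(1,|M_{li}|/\lambda).$$
Summing gives the bound on $F$. Since $\varepsilon\to0$, the smallest singular value of $\hat M$ is at least $1/2$.

(b) Given the first fold, $\xi_i$ is a centred average of the variables $(z^\top G^\top e_i)\,y$, whose sub-exponential norms are bounded. Apply Bernstein's inequality and a union bound again.

(c) Since $G\hat M=I$, we have $\hat\beta=S_{2\tau}(\beta+\xi+GF\beta)$. Put $\delta'=S_{2\tau}(\beta+\xi)-\beta$. Soft thresholding is 1-Lipschitz, so $\|\delta''\|\le\|GF\beta\|\le2K\varepsilon$.

By (b), $S_{2\tau}(\beta_i+\xi_i)$ lies between $0$ and $\beta_i$ and within $3\tau$ of $\beta_i$. Thus $|\delta_i'|\le\min(|\beta_i|,3\tau)$, and so $\|\delta'\|^2\le\min(K^2,9\tau^2s)$. Finally, $K^2\le9\tau^2\lambda^{-2}$. ∎

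*Proof of Lemma 3.1.* We have $\mathbb E'[\hat\psi]=-\hat\gamma^\top M\delta$ and $\delta_j=\hat\gamma^\top\hat M\delta$. This gives the identity. On the event of Lemma A.1, for every $g$,
$$|\hat\gamma^\top F\delta'|\le\varepsilon\|g\|_1\|\delta'\|_\infty+\varepsilon\|\hat\gamma-g\|\,\|\delta'\|\le3\tau\varepsilon\big(\|g\|_1+\sqrt{s_*}\|\hat\gamma-g\|\big).$$
Minimize over $g$, and add $|\hat\gamma^\top F\delta''|\le2K\varepsilon^2\|\hat\gamma\|$. ∎

**Lemma A.2 (Stability).** Let $M$ and $M'$ have singular values in $[1/2,2\kappa]$, with $\|M-M'\|\le Ck\lambda$. Then $r(M')\le(1+o(1))\,r(M)$. Their minimum-norm weights differ by a vector $g$ with $\|g\|=O(k\lambda)$ and $Q(g)=o(n^{-1/2})$.

*Proof.* Since $\mathcal N(g)\le\|g\|/\lambda$, we have $Q(g)\le(n^{-1/2}+k\lambda)\|g\|$. Assumption 2.1 gives
$$(n^{-1/2}+k\lambda)\,k\lambda=o(n^{-1/2}).\tag{3}$$
If $M^\top\gamma=e_j$, then $\gamma'=\gamma+M'(M'^\top M')^{-1}(M-M')^\top\gamma$ satisfies $M'^\top\gamma'=e_j$. Also $\|\gamma'-\gamma\|\le2Ck\lambda\|\gamma\|$. By (3),
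$$Q(\gamma'-\gamma)=o(n^{-1/2})\|\gamma\|=o(Q(\gamma)),$$
which proves the first claim. The second follows from (3) and the Lipschitz continuity of $M\mapsto M(M^\top M)^{-1}$ on such matrices. ∎

*Proof of Theorem 3.3.* (i) Condition on the first two folds and work on the event of Lemma A.1, where $\|\delta\|\le2K$. The variable $\hat\psi=z^\top\hat\gamma\,(u-x^\top\delta)$ has sub-exponential norm at most $C\|\hat\gamma\|$. Conditioning further on $(x,z)$ shows that its variance $\omega'^2$ is at least $K^{-2}\|\hat\gamma\|^2$.

The Berry–Esseen theorem and Chebyshev's inequality therefore give
$$\sqrt{n/3}\,(\mathbb E_3-\mathbb E')[\hat\psi]/\omega'\rightsquigarrow N(0,1),\qquad \hat\omega/\omega'\to_P1 .$$
The last term in Lemma 3.1 is $o(\omega'/\sqrt n)$, which proves coverage. The error and the length are $O_P(Q(\hat\gamma))$, and $Q(\hat\gamma)=r(\hat M)\le(1+o(1))\,r(M)$ by Lemma A.2.

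(ii) Let $\hat\gamma^\circ=G^\top e_j$. By Lemma A.2 and the hypothesis, $\sqrt n\,Q(\hat\gamma^\circ)=\|\hat\gamma^\circ\|+o(1)$. Now $Q(\hat\gamma)\le Q(\hat\gamma^\circ)$, while
$$\|\hat\gamma\|^2=\|\hat\gamma^\circ\|^2+\|\hat\gamma-\hat\gamma^\circ\|^2 .$$
It follows that $\|\hat\gamma-\gamma^\circ\|\to_P0$ and $\sqrt n\,k\lambda^2\mathcal N(\hat\gamma)\to_P0$. Hence $\Delta=o_P(n^{-1/2})$.

Next, if $|\beta_i|\le\tau$ and $|\xi_i|\le\tau$, then $S_{2\tau}(\beta_i+\xi_i)=S_{2\tau}(\beta_i)=0$. Thus
$$\|\hat\beta-S_{2\tau}(\beta)\|\le2K\varepsilon+\Big(\sum_{i:|\beta_i|>\tau}\xi_i^2\Big)^{1/2}.$$
The sum has at most $K^2/\tau^2$ terms, each with conditional mean at most $C/n$. It is therefore $O_P(1/\log p)$.

Consequently $\mathbb E'(\hat\psi-\psi)^2\to_P0$, so that $(\mathbb E_3-\mathbb E')[\hat\psi-\psi]=o_P(n^{-1/2})$ and $\hat\omega^2-\operatorname{Var}\psi\to_P0$. Averaging over the rotations gives the expansion. As in (i), $\psi$ has bounded sub-exponential norm and variance bounded away from zero, so the normal limit follows. ∎

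## B. Materials required for Section 4

Put $h=\lfloor k/4\rfloor$. Note that $h\ge k/5$.

### B.1. Hiding a perturbation of the moment conditions

**Proposition B.1.** Let $M_1$ be admissible. Let $N$ be a multiple of $h$ with
$$h^2n^\eta\le N\le\lambda^{-2},\qquad p_x\ge(q+N)^2n^{2\eta}.$$
Suppose that
$$M_1w=t+t',\qquad \|t\|_\infty\le h\lambda^2,\quad \|t\|\le h\lambda^2\sqrt N,\quad \|t'\|\le n^{-1/2}.$$
Then there are a constant $c>0$, a law in $\mathcal P(M_0)$ with $\beta=0$, and a prior on laws in $\mathcal P(M_0)$ with $\beta_j=-c^2w_j$, such that the two distributions of the sample are within $1/8$ in total variation.

Under the prior, $\|\beta\|_0\le\|w\|_0+N\lceil\|t\|_0/N\rceil$, and $M-M_0$ has at most $h$ nonzero entries per row and column. If $t=0$, the conditions involving $N$ are not needed.

*Proof.* Fix $0<c\le1/4$ with $4a^2c^2\le1$ and $p^{(2a^2+1)c^2}\le n^{\eta/2}$. We call the variables of $M_1$ the *core*, and the remaining regressors and their instruments *spare*.

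*Step 1: the prior.* Sort the nonzero coordinates of $t$ by decreasing absolute value and cut them into groups of $N$ rows. Pad the last group with fictitious rows on which $t=0$. Let $t_g^*$ be the largest absolute value in group $g$. Each $t^*_{g+1}$ is at most every absolute value in group $g$, so
$$N\sum_g(t_g^*)^2\le N\|t\|_\infty^2+\|t\|^2\le2h^2\lambda^4N.\tag{4}$$

Give each group $N$ *slots*. There are $N'\le q+N$ slots in total. Reserve for each slot its own pool of $\Lambda=\lceil N'n^\eta\rceil$ spare regressors, which is possible by the condition on $p_x$. Independently for each slot, select one regressor uniformly from its pool.

In each group, split the rows into $h$ parts of size $N/h$, and do the same for the slots. Join every row part to every slot part by an independent uniform perfect matching. Each row and each slot then has exactly $h$ edges.

Define a matrix $B$, indexed by core instruments and spare regressors, and a vector $d$, indexed by spare regressors. If regressor $i$ is selected for a slot of group $g$, put
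$$d_i=\frac{c\,t_g^*}{h\lambda},\qquad B_{li}=c\lambda\,\frac{t_l}{t_g^*}\quad\text{for each row $l$ joined to that slot}.$$
All other entries are zero. Using (4) for the bound on $\|d\|$, we get
$$Bd=c^2t,\qquad 0\le d_i\le c\lambda,\qquad \|d\|^2\le2c^2,\qquad |B_{li}|\le c\lambda,\qquad\|B\|\le ch\lambda .$$

*Step 2: the laws.* Let $z\sim N(0,I)$. Independently of $z$ and of each other, let
$$v_{\rm c}\sim N(0,I),\qquad v_{\rm s}\sim N(0,I-B^\top B),\qquad e\sim N(0,1-a^2\|d\|^2).$$
With subscripts c and s for core and spare, set
$$x_{\rm c}=M_1^\top z_{\rm c}+v_{\rm c},\qquad x_{\rm s}=az_{\rm s}+B^\top z_{\rm c}+v_{\rm s},\qquad y=ad^\top z_{\rm s}-c^2t'^\top z_{\rm c}+e .$$
Apart from zero rows,
$$M=\begin{pmatrix}M_1&B\\0&aI\end{pmatrix},\qquad \mathbb E[zy]=\begin{pmatrix}-c^2t'\\ad\end{pmatrix}=M\beta\quad\text{for}\quad\beta=\begin{pmatrix}-c^2w\\d\end{pmatrix}.$$
Hence $u=e-v^\top\beta$ is independent of $z$.

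The degree of $M$ is at most $k/2+h\le k$. Its singular values lie in $[1,\kappa]$, because $\|B\|\le k\lambda\le1/\log n$. We have $\|w\|\le\|M_1w\|\le1$, and so $\|\beta\|\le1$. Finally, $\operatorname{Var}(e)\ge1/2$ and $\operatorname{Cov}(x)\preceq(\kappa^2+1)I$. The law thus lies in $\mathcal P(M_0)$. The null law is obtained by setting $B$, $d$ and $t'$ to zero.

*Step 3: removing $t'$.* For fixed $(B,d)$, deleting the term $c^2t'^\top z_{\rm c}$ from $y$ changes the law of the sample by Kullback–Leibler divergence
$$\frac{nc^4\|t'\|^2}{2\operatorname{Var}(e)}\le c^4 .$$
By Pinsker's inequality and convexity, the mixture changes by at most $1/16$ in total variation. It now suffices to show that the mixture without this term has $\chi^2$ divergence $o(1)$ from the null.

*Step 4: the second moment.* An observation is a fixed bijective image of four independent pieces:

* the pair $(z_{\rm c},\,x_{\rm s}-az_{\rm s})$, with standard normal marginals and cross-covariance $B$;
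* the pair $(y,\,z_{\rm s})$, with standard normal marginals and cross-covariance $ad^\top$;
* the vector $v_{\rm c}$;
* the unused instruments.

The last two pieces have the same law under all hypotheses. For two independent draws $(B,d)$ and $(B',d')$ from the prior, Lemma C.1 gives
$$1+\chi^2=\mathbb E\Big[\det(I-BB'^\top)^{-n}\,(1-a^2d^\top d')^{-n}\Big].$$

Let $T$ be the set of slots in which the two draws select the same regressor. Let $O$ be the number of edges at slots in $T$ that are common to both draws. Only these regressors contribute to $BB'^\top$ and to $d^\top d'$, so
$$\operatorname{tr}(BB'^\top)\le c^2\lambda^2O,\qquad \|BB'^\top\|_F^2\le(|T|h\lambda^2)(h^2\lambda^2),\qquad 0\le d^\top d'\le c^2\lambda^2|T|.$$
For any square $X$ with $\|X\|\le1/2$, the logarithmic series and the bound $|\operatorname{tr}X^m|\le\|X\|_F^2\|X\|^{m-2}$ give
$$-\log\det(I-X)\le\operatorname{tr}X+\|X\|_F^2 .$$
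Moreover, $nh^3\lambda^4\le1$ and $a^2d^\top d'\le1/2$. Writing $\mathrm e$ for Euler's number, the integrand is therefore at most
$$p^{c^2O}\big(\mathrm e\,p^{2a^2c^2}\big)^{|T|}.$$

The matchings are independent of $T$. Apply Lemma C.2 to each pair of parts, with $m=N/h$. Each slot belongs to $h$ such pairs, so
$$\mathbb E\big[p^{c^2O}\mid T\big]\le\exp\big(\mathrm e\,p^{c^2}h^2|T|/N\big)\le\exp\big(\mathrm e\,n^{-\eta/2}|T|\big)\le\mathrm e^{|T|}.$$
Since $|T|$ is binomial with parameters $N'$ and $1/\Lambda$,
$$1+\chi^2\le\big(1+\mathrm e^2n^{\eta/2}/\Lambda\big)^{N'}\le\exp(\mathrm e^2n^{-\eta/2})\to1 .\qquad∎$$

Proposition B.1 yields both lower bounds of Definition 4.1 at rate $|w_j|$, by Le Cam's argument [14, Chapter 2]. For an estimator, the probabilities of an error of at least $c^2|w_j|/2$ under the null and under the mixture sum to at least $7/8$. An interval with coverage $3/4$ contains both $0$ and $-c^2w_j$ with null probability at least $3/4-1/4-1/8=3/8$.

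### B.2. Proof of Theorem 4.2

Deleting the non-core coordinates of $\gamma$ preserves feasibility and does not increase $Q$. Hence $r(M_0)=r(M_1)$. The upper bound follows from Theorem 3.3(i) and Lemma A.2.

For the lower bound, note that $s_*=\lambda^{-2}$. The unit ball of the norm dual to $Q$ is
$$\mathcal B=\big\{t+t':\ \|t\|_\infty\le k\lambda^2,\ \|t\|\le k\lambda,\ \|t'\|\le n^{-1/2}\big\}.$$
Apply the Hahn–Banach theorem to the functional $M_1w\mapsto w_j$ on the range of $M_1$. Its extensions are exactly the vectors $\gamma$ with $M_1^\top\gamma=e_j$, so
$$r(M_1)=\max\{w_j:\ M_1w\in\mathcal B\}.\tag{5}$$

Let $w$ attain the maximum, and let $N$ be the largest multiple of $h$ not exceeding $\lambda^{-2}$. Then $n\ge N\ge\lambda^{-2}/2\ge h^2n^\eta$. Since $h\ge k/5$, the vector $w/8$ satisfies the hypotheses of Proposition B.1. ∎

### B.3. Proof of Theorem 4.3(i)

First suppose $k\ge\log n$. Let $M^\flat$ be $M$ with all entries of absolute value at most $\lambda$ set to zero. It has at most $k$ nonzero entries per row and column, and $\|M-M^\flat\|\le k\lambda$. By Lemma A.2, it suffices to bound $\mathcal N(\gamma^\flat)$ for the minimum-norm weights $\gamma^\flat$ of $M^\flat$.

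Put
$$W=M^{\flat\top}M^\flat,\qquad \hat\kappa=\frac{\kappa+k\lambda}{1-k\lambda},\qquad \hat\rho^2=\frac{\hat\kappa-1}{\hat\kappa+1}.$$
The spectrum of $W$ lies in an interval whose endpoints have ratio $\hat\kappa^2$. The rescaled Chebyshev polynomial $q_\ell$ of degree $\ell$ for this interval satisfies $q_\ell(0)=1$ and $|q_\ell|\le2\hat\rho^{2\ell}$ on the interval. Define
$$\gamma_\ell=M^\flat W^{-1}(I-q_\ell(W))e_j .$$
Then $\gamma_0=0$ and $\|\gamma^\flat-\gamma_\ell\|\le4\hat\rho^{2\ell}$. For $\ell\ge1$, $\gamma_\ell$ is a linear combination of the vectors $M^\flat W^me_j$ with $m<\ell$. It therefore has at most $2k^{2\ell-1}$ nonzero entries.

Let $L=\lfloor\log s_*/(2\log k)\rfloor$. Since $k\hat\rho^2\ge2$, the Cauchy–Schwarz inequality gives
$$\|\gamma_L\|_1\le\sum_{\ell=1}^L\sqrt{4k^{2\ell-1}}\cdot8\hat\rho^{2\ell-2}\le Ck^L\hat\rho^{2L}\le C\sqrt{s_*}\,\hat\rho^{2L}.$$
Taking $g=\gamma_L$ in the definition of $\mathcal N$ shows that $\mathcal N(\gamma^\flat)\le C\sqrt{s_*}\hat\rho^{2L}$. Finally, $\hat\rho/\rho=1+O(k\lambda)$ and $Lk\lambda\to0$, so $\hat\rho^{2L}\le C\rho^{\log s_*/\log k}$. This proves the claim for $k\ge\log n$.

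If $k<\log n$, apply the result with $k'=\lceil\log n\rceil$. Put $\theta=\log(1/\rho)/\log k'$, which is less than $1/2$. The value $b_n'$ of $b_n$ at $k'$ satisfies
$$\sqrt n\,b_n'=\sqrt n\,k'\lambda^2s_*^{1/2-\theta}\le k'\sqrt{\log p}\;\lambda^{2\theta}\to0,$$
because $\lambda^{2\theta}\le\exp(-c\log n/\log\log n)$. ∎

### B.4. Proof of Theorem 4.3(ii)

The upper bound follows from part (i), Theorem 3.3(i) and $\|\gamma^\circ\|\le1$.

For the lower bound, relabel so that $j=1$. Proposition B.1 with $M_1=(a)$, $t=0$ and $t'=n^{-1/2}$ gives the rate $n^{-1/2}$. We may therefore assume $b_n\ge n^{-1/2}$.

*Step 1: consequences of $b_n\ge n^{-1/2}$.* First,
$$s_*\ge\frac n{k^2\log^2p}\ge\max(10k^2n^\eta,\sqrt n).$$
Second, $\sqrt{s_*}\le1/\lambda$ gives $k\sqrt{\log p}\,\rho^{\log s_*/\log k}\ge1$. Taking logarithms,
$$\log k\,\big(\log k+\tfrac12\log\log p\big)\ge c\log n .$$
Since $\log\log p=O(\log\log n)$, this forces $\log^2k\ge c'\log n$. Hence
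$$\frac{\log s_*}{\log h}\le\frac{\log s_*}{\log k}+C.\tag{6}$$

*Step 2: the design.* Let $J_0=\lfloor\log(s_*/5)/\log h\rfloor\ge1$. Put
$$m_1=\dots=m_{J_0}=h,\qquad m_{J_0+1}=\lfloor s_*/(5h^{J_0})\rfloor\in[1,h).$$
If necessary, append one more factor equal to $1$, so that the number of factors is odd, say $J=2L+1$. Then $2L\le J_0+1$. The product $N=m_1\cdots m_J$ is a multiple of $h$ and lies in $[s_*/10,s_*/5]$.

Identify $\mathbb R^N$ with $\mathbb R^{m_1}\otimes\dots\otimes\mathbb R^{m_J}$. Let $H_i$ act on the $i$th factor by an orthogonal matrix that maps $e_1$ to $m_i^{-1/2}\mathbf 1$, and as the identity on the other factors. Each $H_i$ is orthogonal and has at most $h$ nonzero entries per row and column. Put
$$f_0=e_1\otimes\dots\otimes e_1,\qquad f_i=H_if_{i-1}.$$
Then $\|f_i\|_0=m_1\cdots m_i$ and $f_J=N^{-1/2}\mathbf 1$.

Let $b=(\kappa-1)/2-1/\log n$. Let $M_1$ be the block bidiagonal matrix with blocks indexed by $0,\dots,L$ and
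$$(M_1)_{\ell\ell}=aH_{2\ell+1},\qquad (M_1)_{\ell,\ell+1}=-bH_{2\ell+2}^\top .$$
It is $a$ times an orthogonal matrix plus a matrix of norm at most $b$. Its singular values thus lie in $[a-b,a+b]$. It has at most $2h\le k/2$ nonzero entries per row and column, so it is admissible. Its size is $q=q'=(L+1)N$.

*Step 3: the perturbation.* Let $w$ have blocks
$$w^{(\ell)}=a^{-1}(b/a)^{L-\ell}\,h\lambda^2\sqrt N\,f_{2\ell},\qquad \ell=0,\dots,L.$$
Since $H_{2\ell+1}f_{2\ell}=f_{2\ell+1}=H_{2\ell+2}^\top f_{2\ell+2}$, the vector $t=M_1w$ vanishes on the blocks $\ell<L$. On block $L$ it equals $h\lambda^2\mathbf 1$.

Proposition B.1 applies with $t'=0$, because $N\ge h^2n^\eta$ and $(q+N)^2\le s_*^2n^\eta$. We have $\|w\|_0\le\sum_{i\le J_0}h^i+N\le3N$. Hence $\|\beta\|_0\le4N\le s$ under the prior.

Finally, $b/a=\rho^2(1-O(1/\log n))$ and $L\le\log n$. Together with (6), this gives
$$w_1=a^{-1}(b/a)^Lh\lambda^2\sqrt N\ge c\,\rho^{J_0+1}k\lambda^2\sqrt{s_*}\ge c'b_n .\qquad∎$$

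**Remark B.2.** For this design, $\gamma^\circ=M_1^{-\top}e_1$ has blocks $a^{-1}(b/a)^\ell f_{2\ell+1}$. A norm of order $\rho^{2\ell}$ is thus spread evenly over about $h^{2\ell+1}$ coordinates. Its sparse approximation exponent is of order $1/\log k$.

Now append to $M_1$ the row $e_1^\top$, which is an instrument for the first regressor alone. The condition number stays bounded. The feasible weights are $(\vartheta\gamma^\circ,1-\vartheta)$ for $\vartheta\in\mathbb R$, and $\vartheta=0$ shows that $r\asymp n^{-1/2}$. The minimum-norm weights have $\vartheta\ge1/2$. For $s=\infty$, (5) shows that their value of $Q$ is at least $cb_n$.

### B.5. Proof of Corollary 4.4

(a) We always have $b_n\le k\sqrt s\log p/n$. If $k\ge n^c$, then $\rho^{\log s_*/\log k}$ is bounded away from zero, so $nb_n^2\asymp k^2s_*\log^2p/n$. This diverges under the stated condition, whether $s_*=s$ or $s_*=\lambda^{-2}$.

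(b) For $s=\infty$,
$$\log(\sqrt n\,b_n)=\log k-\log(1/\rho)\,\frac{\log(n/\log p)}{\log k}+\tfrac12\log\log p .$$
Since $t_*^2=\log(1/\rho)$, this tends to $-\infty$ if $t<t_*$ and to $+\infty$ if $t>t_*$.

(c) If $z=x$, then $M^\flat$ is symmetric and positive definite. In Section B.3, use $\gamma_\ell=(M^\flat)^{-1}(I-q_\ell(M^\flat))e_j$, with the Chebyshev polynomial for $[1-k\lambda,\kappa+k\lambda]$.

This vector has at most $2k^{\ell-1}$ nonzero entries. For $\ell\le\log n$ its error is at most $C\rho_+^\ell$, where $\rho_+=(\sqrt\kappa-1)/(\sqrt\kappa+1)$. With $L=\lfloor\log s_*/\log k\rfloor$, the same summation proves Theorem 4.3(i) with $\rho_+$ in place of $\rho$. Since $\rho_+<\rho$, the computation in (b) gives the claim. ∎

## C. Technical lemmas

**Lemma C.1.** Let $\phi_B$ be the density of the centred Gaussian law with covariance $\begin{pmatrix}I&B\\B^\top&I\end{pmatrix}$. If $\|B\|,\|B'\|<1$, then
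$$\int\phi_B\phi_{B'}/\phi_0=\det(I-BB'^\top)^{-1}.$$

*Proof.* Write the covariances as $\Sigma=I+X$ and $\Sigma'=I+X'$. Both are smaller than $2I$, so $\Sigma^{-1}+\Sigma'^{-1}-I\succ0$. The Gaussian integral equals
$$\big[\det\Sigma\,\det(\Sigma^{-1}+\Sigma'^{-1}-I)\,\det\Sigma'\big]^{-1/2}=\det(I-XX')^{-1/2}.$$
Here $XX'=BB'^\top\oplus B^\top B'$, and $\det(I-B^\top B')=\det(I-BB'^\top)$. ∎

**Lemma C.2.** Let $\sigma$ be a uniform permutation of $\{1,\dots,m\}$, and let $Y$ be its number of fixed points in a given set $U$. For $x\ge1$,
$$\mathbb E\,x^Y\le\exp(\mathrm e\,x|U|/m).$$

*Proof.* Expand $x^Y=\prod_{i\in U}\big(1+(x-1)1\{\sigma(i)=i\}\big)$. A given set of $\ell$ points is fixed pointwise with probability $(m-\ell)!/m!\le(\mathrm e/m)^\ell$. Hence $\mathbb E\,x^Y\le(1+\mathrm e(x-1)/m)^{|U|}$. ∎
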